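\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\odd}{\mathrm{odd}}

\title{\Large\bf Polynomial growth harmonic functions on convex hypersurfaces: failure of the Euclidean dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_d(M)$ be the dimension of the space of harmonic functions of growth rate at most $d$ on a complete $n$-manifold $M$. It has been an open question whether nonnegative sectional curvature implies $h_d(M)\le h_d(\R^n)$ for every real $d$. We answer it in the negative. For each $n\ge5$ we construct a convex hypersurface of $\R^{n+1}$ with positive sectional curvature that carries at least $1+\binom{n-1}{2}$ independent harmonic functions of subquadratic growth, whereas $\R^n$ carries $n+1$. In high dimensions the bound fails for every non-integer $d>1$, by any factor less than $1/(\lceil d\rceil-d)$. The examples collapse at infinity to a fixed convex cone on which the limit measure oscillates. We use this oscillation to replace different growth rates by their average.
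\end{abstract}

\section{Introduction}

This paper concerns the number of polynomial growth harmonic functions on spaces with nonnegative sectional curvature. We show that Euclidean space does not maximize this number, even among smooth convex hypersurfaces.

For a complete manifold $M^n$, a point $o\in M$ and a real number $d\ge0$, put
$$H^d(M)=\{u\mid \Delta u=0,\ |u(x)|\le C(1+\dist(o,x))^d\},\qquad h_d(M)=\dim H^d(M).$$
Yau \cite{Y} asked whether $h_d(M)$ is finite when the Ricci curvature is nonnegative, and whether
\begin{equation}\label{EB}
h_d(M^n)\le h_d(\R^n).
\end{equation}
Colding-Minicozzi \cite{CM1} proved finiteness. Then Colding-Minicozzi \cite{CM2} and Li \cite{L1} obtained the bound $C(n)d^{n-1}$ for $d\geq1$. Hua-Jost \cite{HJ} proved the corresponding linear bound for semiplanar graphs with nonnegative curvature. They did so by passing to a polygonal surface with nonnegative sectional curvature in the sense of Alexandrov.

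Li-Tam \cite{LT1,LT2} established \eqref{EB} for $d=1$ and for $n=2$. In general, nonnegative Ricci curvature is not enough. Donnelly \cite{Do} found counterexamples with $1<d<2$ and $n\ge5$, and the recent preprints \cite{O1,O2} give counterexamples with integer $d$. After Donnelly's work the problem was posed under the stronger curvature condition, see \cite[Section 28]{L2} and \cite[Problem 1.2]{H}.

\begin{question}\label{Q}
If $M^n$ has nonnegative sectional curvature, does \eqref{EB} hold for every $d>0$?
\end{question}

The results so far have been positive. Li-Wang \cite{LW} proved an asymptotic form of \eqref{EB}. Lin-Wang-Xu \cite{LWX} proved it for integer $d$ when $n=3$ and the volume growth is Euclidean. Cai-Lai \cite{CL} proved it for locally conformally flat manifolds. Moreover, nonnegative sectional curvature makes the tangent cone at infinity unique. For Euclidean volume growth, Huang \cite{H} used this to reduce Question \ref{Q} to a conjectural eigenvalue comparison on the cross-section of the cone.

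We now state the results. By a \emph{strongly convex hypersurface} we mean the boundary of an unbounded convex body in $\R^{n+1}$, provided that it is real analytic and has positive definite second fundamental form. It is a complete manifold with positive sectional curvature, diffeomorphic to $\R^n$.

\begin{theorem}\label{T1}
For every $n\ge5$ there exist a strongly convex hypersurface $M^n$ and a number $d<2$ such that
$$h_d(M)\ge 1+\binom{n-1}{2}>n+1=h_d(\R^n).$$
\end{theorem}

\begin{theorem}\label{T2}
Let $d>1$ be a non-integer and let $1<c<1/(\lceil d\rceil-d)$. For every sufficiently large $n$ there exists a strongly convex hypersurface $M^n$ with
$$h_d(M)\ge c\,h_d(\R^n).$$
\end{theorem}

So the answer to Question \ref{Q} is negative for every non-integer $d>1$, and no constant factor independent of $n$ and $d$ repairs \eqref{EB}. The examples have less than Euclidean volume growth. We do not decide Question \ref{Q} for integer degrees, for Euclidean volume growth, or in dimensions $3$ and $4$.

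The main observation is that sectional curvature fixes the tangent cone at infinity as a metric space, but does not fix its measure. Let $\C\subset\R^k$ be a convex cone and $\phi$ a positive sublinear concave function on it. The boundary of the convex set
$$\{(x,y)\in\C\times\R^{p+1}\mid |y|\le\phi(x)\}$$
collapses at infinity to $\C$ with the measure $\phi^p dx$. If $\phi$ is homogeneous, the growth rates $\alpha_0<\alpha_1\le\alpha_2\le\cdots$ of harmonic functions come from an eigenvalue problem on the cross-section. But the shape of $\phi$ may change with the scale. We prove that if each gap between $\alpha_I,\dots,\alpha_N$ closes for some shape, then a suitable periodic change of shape replaces all these rates by their mean (Theorem \ref{AVG}). In this way functions of growth less than $2$ lower the growth of many quadratic ones.

Three difficulties have to be overcome. First, the geometry at infinity cannot move, so eigenvalues must be made to cross, and eigenfunctions must be rotated, by the weight alone. Lemma \ref{CTRL} shows that changes of weight generate all rotations of multiple eigenspaces. Second, an approximate exchange of two growth rates is useless, because any error grows exponentially. We obtain exact equalities from the signs of certain minors and the Poincar\'e-Miranda theorem. Third, the cone has to be replaced by a smooth manifold. This is done by mollifying a distance function and using a three circles inequality.

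Several ideas are borrowed. The example of \cite{O1} has nonunique tangent cones, and it suggested that oscillation at infinity can create harmonic functions. Nonuniqueness of limit measures under collapse goes back to Cheeger-Colding \cite{CC1}. Equalizing exponents in the absence of a dominated splitting is a known technique in dynamics \cite{BDP,BV}, and eigenvalue crossings are a known tool in quantum control \cite{BGRS}. The construction of global harmonic functions from a three circles inequality follows Ding \cite{Di} and Xu \cite{X}.

\section{Preliminaries and Notations}

Let $k\ge3$ and $p\ge1$ be integers and let $n=k+p$. Let $\C\subset\R^k$ be a closed convex cone with nonempty interior that contains no line. We put $\Sigma=\C\cap S^{k-1}$ and write $x=e^t\theta$ with $\theta\in\Sigma$. For a function $w$ on $\C\setminus\{0\}$ let
$$F(w)=\nabla^2w+\nabla w\otimes\nabla w=e^{-w}\nabla^2e^w .$$

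\begin{definition}
A \emph{profile} is a function $w=\kappa t+\psi(\theta)$, with $\psi$ smooth up to the boundary of $\Sigma$, such that $F(w)$ is negative definite on $\C\setminus\{0\}$. The set of profiles is denoted by $\W$ and carries the topology of the norm $|\kappa|+\|\psi\|_{C^2}$.
\end{definition}

The radial direction shows that $0<\kappa<1$. Since $F$ is a convex matrix-valued map, $\W$ is convex and open. It contains $\bar w=\frac1{2k}\sum_{i=1}^k\log\ell_i$, where the $\ell_i$ are independent linear functions positive on $\Sigma$. After averaging, we may take $\bar w$ invariant under all orthogonal symmetries of $\C$. By convexity of $F$, if $w=\kappa t+\psi$ is smooth and $e^w$ is concave, then
\begin{equation}\label{APP}
(1-\epsilon)w+\epsilon\bar w\in\W\qquad\text{for }0<\epsilon\le1 .
\end{equation}

Let $w=\kappa t+\psi$ with $\kappa\ge0$ and $\psi$ continuous. Put
$$d\nu=e^{p\psi}d\theta,\qquad \beta=k-2+p\kappa .$$
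Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of the form $\int_\Sigma|\nabla u|^2d\nu$ on $L^2(\nu)$, with orthonormal eigenfunctions $u_i$. The \emph{exponents} $\alpha_i=\alpha_i(w)\ge0$ are defined by
$$\alpha_i(\alpha_i+\beta)=\lambda_i ,$$
so that $|x|^{\alpha_i}u_i$ solves $\mathrm{div}(e^{pw}\nabla u)=0$. By the min-max principle they are continuous under uniform convergence of $(\kappa,\psi)$. We let $\Lambda_w$ be the operator with $\Lambda_wu_i=\alpha_iu_i$. All these operators act on the same space $L^2(\Sigma)$, and $e^{-s\Lambda_w}$ and $\Lambda_we^{-s\Lambda_w}$ are compact and norm continuous in $(s,w)$ for $s>0$.

\begin{definition}
A \emph{schedule} is a smooth curve $t\mapsto(\kappa_t,\psi_t)$ in $\W$, $t\in\R$, such that the function
$$\phi(e^t\theta)=\exp\Big(\int_0^t\kappa_s\,ds+\psi_t(\theta)\Big)$$
is concave on $\C\setminus\{0\}$.
\end{definition}

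Our schedules are constant except on ramps. Fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge1$. A \emph{ramp} from $w$ to $w'$ is a translate of the curve $w+\zeta(t)(w'-w)$, $0\le t\le1$. If $w$ and $w'$ are close to a profile $w_*$, then $|x|^2F(\log\phi)$ is uniformly close to $|x|^2F(w_*)$ along the ramp. Hence every $w_*\in\W$ has a convex neighborhood in which all ramps preserve concavity.

A function $u$ on $\C\cap\{|x|<R\}$ is called \emph{$\phi$-harmonic} if $(u^2+|\nabla u|^2)\phi^p$ is locally integrable and $\int\nabla u\cdot\nabla v\,\phi^pdx=0$ for all Lipschitz $v$ with compact support. Since $\C$ is closed, this includes the Neumann condition and the equation at the vertex. On the cylinder $\R\times\Sigma$ the energy becomes $\int(u_t^2+|\nabla_\theta u|^2)\varrho\,dt\,d\theta$, where $\varrho=e^{(k-2)t}\phi^p$. A positive concave function is nondecreasing along rays, so $\varrho_t\ge\varrho$. Integration by parts gives the Hardy inequality
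\begin{equation}\label{HARDY}
\int v^2\varrho\le4\int v_t^2\varrho\qquad\text{for }v\in H^1(\R\times\Sigma,\varrho).
\end{equation}
The same computation on a half cylinder shows that the $\phi$-harmonic functions are exactly the weak Neumann solutions on the cylinder that lie in $H^1(\varrho)$ near $t=-\infty$.

We use the following stability result, see \cite{CC3,AH}.

\begin{lemma}\label{STAB}
Let $(M_j,o_j)$ be complete $n$-manifolds with nonnegative Ricci curvature, equipped with constant multiples of their volume measures. Suppose that they converge to $(X,o)$ in the pointed measured Gromov-Hausdorff sense.
\begin{enumerate}
\item[(i)] Uniformly bounded harmonic functions on $B(o_j,R)$ have a subsequence converging locally uniformly to a harmonic function on $B(o,R)$.
\item[(ii)] If $u$ is harmonic on $B(o,R)$ and $r<R$, then along a subsequence $u$ is a locally uniform limit of harmonic functions on $B(o_j,r)$.
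\end{enumerate}
\end{lemma}

In particular the Cheng-Yau gradient estimate \cite{CY} passes to $X$. When $X$ is $\C$ with the Euclidean distance and a multiple of $\phi^pdx$, harmonic means $\phi$-harmonic.

We also need the Poincar\'e-Miranda theorem \cite{Ku}: a continuous map $G:[0,1]^q\to\R^q$ has a zero if, for each $l$, the component $G_l$ is positive on one of the faces $s_l=0$, $s_l=1$ and negative on the other.

\section{Convex Hypersurfaces over Weighted Cones}

In this section we pass from a periodic schedule to a smooth manifold. If the schedule has period $T$, then
$$\phi(e^Tx)=e^{\bar\kappa T}\phi(x)$$
with $0<\bar\kappa<1$. Thus $\phi$ extends continuously by $\phi(0)=0$, and the dilation $Du(x)=u(e^{-T}x)$ preserves $\phi$-harmonic functions.

\begin{theorem}\label{TRANS}
Let a schedule of period $T$ be given. Let $V$ be a finite dimensional $D$-invariant space of $\phi$-harmonic functions on $\C$, and suppose that all eigenvalues of $D|_V$ have modulus greater than $e^{-dT}$. Then there is a strongly convex hypersurface $M^n$ with $h_d(M)\ge\dim V$.
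\end{theorem}

The set $K=\{(x,y)\in\C\times\R^{p+1}\mid |y|\le\phi(x)\}$ is closed and convex and contains no line. Let $f$ be the convolution of the convex function $\dist(\cdot,K)$ with a Gaussian. Then $f$ is real analytic and convex, and
$$\dist(\cdot,K)\le f\le\dist(\cdot,K)+c_0$$
for a constant $c_0$. Its Hessian is positive definite. Otherwise the nonnegative measure $\partial_e^2\dist(\cdot,K)$ would vanish for some direction $e$. The distance would then be affine, hence constant, on lines parallel to $e$, and $K$ would contain a line. We define
$$K'=\{f\le c_0+1\},\qquad M=\partial K'.$$
This is a strongly convex hypersurface of dimension $n=k+p$, and $K\subset K'\subset\{\dist(\cdot,K)\le c_0+1\}$. Fix $o\in M$.

\begin{lemma}\label{LIM}
As $R=e^{jT}\to\infty$, the spaces $(M,o,R^{-1}\dist,R^{-k-p\bar\kappa}\mathrm{vol})$ converge to $(\C,0,|\cdot|,|S^p|\phi^pdx)$ in the pointed measured Gromov-Hausdorff sense.
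\end{lemma}

\begin{proof}
The projection $\pi(x,y)=x$ is $1$-Lipschitz on $M$. Its image contains $\C$ and lies within bounded distance of $\C$. Fix $L>0$. Over $\{|x|\le LR\}$ the body $K'$ is contained in $\{|y|<\Theta\}$, where $\Theta=C_LR^{\bar\kappa}$. Let $(\mathbf n_x,\mathbf n_y)$ be the outer unit normal of $M$.

Take two points $(x,y),(x',y')\in M$ in this region. From each of them, move in a direction $(0,e)$ with $e\cdot\mathbf n_y\ge0$ until $|y|=\Theta$, and join the two endpoints inside the cylinder $|y|=\Theta$. Since $p\ge1$, this gives a path of length at most $|x-x'|+C\Theta$ outside the interior of $K'$. The nearest point projection onto $K'$ maps it to a path in $M$ that is no longer. As $\Theta=o(R)$, the maps $\pi/R$ are Gromov-Hausdorff approximations.

The Jacobian of $\pi|_M$ is $|\mathbf n_y|$, and $0\le1-|\mathbf n_y|\le|\mathbf n_x|$. A line meets $M$ in at most two points. Projecting along the $k$ coordinate directions, we get
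$$\int_{M\cap\{|x|\le LR\}}|\mathbf n_x|\le C_LR^{k-1}\Theta^{p+1}=o(R^{k+p\bar\kappa}).$$
By the coarea formula, $\pi_*\mathrm{vol}$ agrees up to this error with $\mathcal H^p(\partial K'_x)\,dx$, where $K'_x$ is the slice of $K'$ over $x$. For $x\in\C$ with $|x|\le LR$, this slice contains the ball of radius $\phi(x)$. By scaling and the uniform continuity of $\phi$ on bounded sets, it lies in the ball of radius $\phi(x)+o(R^{\bar\kappa})$. The points $x\notin\C$ with nonempty slice have measure $O(R^{k-1})$. The lemma follows because surface area is monotone on convex bodies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TRANS}]
Let $\mathcal X$ be the space of bounded $\phi$-harmonic functions on $\C\cap\{|x|<1\}$ with the supremum norm. By the gradient estimate, $D$ is compact on $\mathcal X$. The space $V$ embeds in $\mathcal X$. Indeed, if $V_r$ is the subspace vanishing on $\{|x|<r\}$, then $D$ maps $V_r$ injectively into $V_{e^Tr}\subset V_r$. So $V_1=V_{e^{jT}}$ for all $j$, and $V_1=0$.

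Choose $d'<d$ such that the eigenvalues of $D|_V$ have modulus greater than $e^{-d'T}$, and no eigenvalue of $D$ on $\mathcal X$ has modulus $e^{-d'T}$. Then $\mathcal X=\mathcal X^+\oplus\mathcal X^-$ splits into the finite dimensional expanding part and the contracting part of $e^{d'T}D$, and $V\subset\mathcal X^+$. For a large integer $q$, the operator $A=(e^{d'T}D)^q$ therefore satisfies
\begin{equation}\label{HYP}
\|Au\|\le\tfrac14\max\{\|u\|,\|A^2u\|\}\quad(u\in\mathcal X),\qquad \|Au\|\ge2\|u\|\quad(u\in V).
\end{equation}
The first inequality follows by estimating $Au^-$ by $u^-$ and $Au^+$ by $A^2u^+$.

Put $R_j=e^{jqT}$, $B_j=B(o,R_j)\subset M$ and $\mathcal N_j(u)=R_j^{-d'}\sup_{B_j}|u|$. There is $j_0$ such that for $j>j_0$ every bounded harmonic function on $B_{j+1}$ satisfies
\begin{equation}\label{3C}
\mathcal N_j(u)\le\tfrac12\max\{\mathcal N_{j-1}(u),\mathcal N_{j+1}(u)\}.
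\end{equation}
Otherwise, normalize a sequence of counterexamples by $\sup_{B_j}|u|=1$. They are uniformly bounded on $B_{j+1}$, and by Lemmas \ref{LIM} and \ref{STAB}(i) a limit violates \eqref{HYP}. By \eqref{3C}, the inequality $\mathcal N_j\ge\mathcal N_{j+1}$ implies $\mathcal N_{j-1}\ge\mathcal N_j$.

Now approximate a basis of $V$ by Lemma \ref{STAB}(ii). For arbitrarily large $j$ we obtain a space of harmonic functions on $B_{j+1}$, of dimension $\dim V$, on which $\mathcal N_j\ge\mathcal N_{j+1}$. Here we use the second part of \eqref{HYP}. By downward induction, all functions in this space satisfy
$$\mathcal N_l(u)\le\mathcal N_{j_0}(u)\qquad\text{for }j_0\le l\le j+1 .$$
In particular the space has a basis that is orthonormal in $L^2(B_{j_0+1})$. By the mean value inequality, $\mathcal N_{j_0}$ is bounded on this basis independently of $j$. Letting $j\to\infty$ along a subsequence, we get $\dim V$ orthonormal functions in $H^{d'}(M)\subset H^d(M)$.
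\end{proof}

\section{Averaging of Growth Rates}

In this section we construct the periodic schedules. The result is the following.

\begin{theorem}\label{AVG}
Let $1\le I\le N$. Suppose that for each $l$ with $I\le l<N$ there is a profile with $\alpha_l=\alpha_{l+1}$. If $w_0\in\W$ and
$$d>\frac{1}{N-I+1}\sum_{i=I}^N\alpha_i(w_0),$$
then there is a strongly convex hypersurface $M^n$ with $h_d(M)\ge N+1$.
\end{theorem}

We first describe $\phi$-harmonic functions by a product of operators. Consider an interval on which the schedule is equal to $w$, and write $\Lambda=\Lambda_w$. By separation of variables, a solution there is a sum $u=a+b$ with $a_t=\Lambda a$ and $b_t=-(\Lambda+\beta)b$. We call
\begin{equation}\label{AMP}
a=(2\Lambda+\beta)^{-1}\big(u_t+(\Lambda+\beta)u\big)
\end{equation}
the \emph{amplitude} of $u$. On such an interval $a(s)=e^{-(t-s)\Lambda}a(t)$ holds exactly for $s<t$.

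\begin{lemma}\label{EXU}
Suppose that the schedule equals $w'$ on $(\tau-1,\tau)$. For each $f\in L^2(\Sigma)$ there is a unique $\phi$-harmonic function on $\{t<\tau\}$ whose amplitude on $(\tau-1,\tau)$ is $e^{-(\tau-t)\Lambda_{w'}}f$.
\end{lemma}

\begin{proof}
We may assume that $\tau=2$ and that the schedule equals $w'$ for all $t>1$. Let $\beta'$ be the constant $\beta$ of $w'$, and put $a=e^{-(2-t)\Lambda_{w'}}f$ and $\xi(t)=\zeta(2t-2)$. By \eqref{HARDY} and the Lax-Milgram lemma, there is a unique weak solution $v\in H^1(\R\times\Sigma,\varrho)$ of
\begin{equation}\label{VEQ}
\mathrm{div}(\varrho\nabla v)=-\varrho\,\big(2\xi'a_t+(\xi''+\beta'\xi')a\big).
\end{equation}
The right side is supported in $1\le t\le\frac32$. Since $v\in L^2(\varrho)$, its amplitude vanishes for $t>\frac32$. So $u=\xi a+v$ is the required function.

If a $\phi$-harmonic function has zero amplitude on $(1,2)$, it extends by $b_t=-(\Lambda_{w'}+\beta')b$ to a global solution in $H^1(\varrho)$. Testing the equation with this solution shows that it is zero.
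\end{proof}

Suppose now that the schedule equals $w$ on $[-1,0]$, is a ramp on $[0,1]$, and equals $w'$ on $[1,2]$. Given $f$, take the solution of Lemma \ref{EXU} with $\tau=2$, and let $Sf$ be its amplitude at $t=-1$. The operator $S$ depends on the whole schedule on $t\le2$. We write $S(w,w')$ for it when the schedule equals $w$ on all of $t\le0$. Note that $S(w,w)=e^{-3\Lambda_w}$.

\begin{lemma}\label{CONT}
The operator $S$ is compact on $L^2(\Sigma)$. If schedules of the above form converge locally uniformly on $t\le2$, then their operators converge in norm.
\end{lemma}

\begin{proof}
Let $S_j$ and $S$ be the operators of the sequence and of its limit. Both claims follow if we show that $S_jf_j\to Sf$ strongly whenever $f_j\to f$ weakly. The right sides of \eqref{VEQ} converge in $L^2$. By \eqref{HARDY}, the solutions $v_j$ are bounded in $H^1(\varrho_j)$. Any local weak limit lies in $H^1(\varrho)$ and solves the limit equation, so it equals $v$. By \eqref{AMP},
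$$Sf=2\int_{-1/2}^0e^{-(t+1)\Lambda_w}(2\Lambda_w+\beta)^{-1}\big(v_t+(\Lambda_w+\beta)v\big)\,dt .$$
The right side is a compact operator applied to $v\in H^1((-\frac12,0)\times\Sigma)$, and this operator is norm continuous in $w$. Hence $S_jf_j\to Sf$.
\end{proof}

Consider a periodic schedule that visits profiles $w_1,\dots,w_q$ in turn. The $r$-th visit consists of an interval of length $3$ with the ramp to $w_r$ in its middle, followed by an interval of length $T_r$ on which the schedule equals $w_r$. The period is $T=\sum_r(T_r+3)$, and the operator
\begin{equation}\label{MON}
\A=S_1e^{-T_1\Lambda_{w_1}}\,S_2e^{-T_2\Lambda_{w_2}}\cdots S_qe^{-T_q\Lambda_{w_q}}
\end{equation}
maps the amplitude at the end of a period to the amplitude at its beginning. Let $\mu_0,\mu_1,\dots$ be its eigenvalues, listed with algebraic multiplicity by decreasing modulus and completed by zeros if necessary.

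\begin{lemma}\label{FLOQ}
If $|\mu_N|>e^{-dT}$, then there is a strongly convex hypersurface $M^n$ with $h_d(M)\ge N+1$.
\end{lemma}

\begin{proof}
Let $V'$ be the real invariant subspace of $\A$ that belongs to the eigenvalues of modulus greater than $e^{-dT}$, and let a period start at $t=\tau$. By Lemma \ref{EXU}, each $f\in V'$ determines a unique $\phi$-harmonic function $u_f$ on $\C$ with amplitude $\A^{-j}f$ at $t=\tau+jT$ for all $j\ge0$. The map $f\mapsto u_f$ is injective and $Du_f=u_{\A f}$. Apply Theorem \ref{TRANS}.
\end{proof}

Next we study small changes of a profile $w_*$. Let $E_b$ run over finitely many of its eigenspaces, with distinct exponents $\alpha_{(b)}$ and eigenvalues $\lambda_{(b)}$. Put $c_b=(2\alpha_{(b)}+\beta)^{-1}$. For $\chi\in C_c^\infty(\mathrm{int}\,\Sigma)$ define a symmetric operator $B_\chi$ on $\bigoplus E_b$, preserving each summand, by
$$\langle B_\chi u,v\rangle=p\,c_b\int_\Sigma\chi\,(\nabla u\cdot\nabla v-\lambda_{(b)}uv)\,d\nu\qquad(u,v\in E_b).$$
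By first order perturbation theory \cite{Ka}, the exponents of $w_*+\epsilon\chi$ near $\alpha_{(b)}$ are $\alpha_{(b)}+\epsilon z+o(\epsilon)$, where $z$ runs over the eigenvalues of $B_\chi|_{E_b}$. Along subsequences, the eigenfunctions converge to corresponding eigenvectors of $B_\chi$. A superscript $0$ will denote the part of an operator that is trace-free on each $E_b$.

\begin{lemma}\label{CTRL}
The operators $B_\chi^0$ generate the Lie algebra $\bigoplus_b\mathfrak{sl}(E_b)$. Every continuous path $R_s$, $0\le s\le1$, in $\prod_bSL(E_b)$ can be written as
$$R_s=e^{-B^0_{\chi_1(s)}}\cdots e^{-B^0_{\chi_r(s)}},$$
where the $\chi_i(s)$ are continuous paths in a finite dimensional subspace of $C_c^\infty(\mathrm{int}\,\Sigma)$.
\end{lemma}

\begin{proof}
For $\theta\in\mathrm{int}\,\Sigma$ let $e_b(\theta)\in E_b$ represent evaluation at $\theta$, and put $X_\theta=\bigoplus_bc_b\,e_b(\theta)\otimes e_b(\theta)$. Let $\Delta_\nu$ be the weighted Laplacian. For $u,v\in E_b$, the bounded function $uv$ satisfies
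$$\Delta_\nu(uv)=2(\nabla u\cdot\nabla v-\lambda_{(b)}uv)$$
with the weak Neumann condition. So if a symmetric operator $Y$ satisfies $\tr(YB_\chi)=0$ for all $\chi$, then $\theta\mapsto\tr(YX_\theta)$ is a harmonic Neumann function on $\Sigma$, hence constant. Therefore $X_\theta-X_{\theta'}$ lies in the span of the $B_\chi$. Since $\int X_{\theta'}\,d\nu(\theta')$ is scalar on each $E_b$, the operator $X_\theta^0$ lies in the span of the $B_\chi^0$. Let $\mathfrak g$ be the Lie algebra generated by the $X_\theta^0$. We may ignore the summands of dimension one.

We claim that $\mathfrak g$ projects onto each $\mathfrak{sl}(E_b)$. It is enough to show that the operators $e_b(\theta)\otimes e_b(\theta)$ generate $\mathfrak{gl}(E_b)$. The algebra they generate contains $\mathfrak{gl}(U)$ for a line $U$. Suppose that it contains $\mathfrak{gl}(U)$ for a subspace $0\ne U\ne E_b$. By unique continuation, $uv\not\equiv0$ for nonzero $u\in U$ and $v\in U^\perp$. So some vector $e=e_b(\theta)$ has the form $f+g$ with $0\ne f\in U$ and $0\ne g\in U^\perp$. Bracketing $e\otimes e$ once and twice with the projection onto $U$ gives $f\otimes g\mp g\otimes f$. Together with $\mathfrak{gl}(U)$, these generate $\mathfrak{gl}(U\oplus\R g)$. The claim follows by induction.

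For $b\ne b'$, the image of $\mathfrak g$ in $\mathfrak{sl}(E_b)\oplus\mathfrak{sl}(E_{b'})$ is either everything or the graph of an isomorphism, because both summands are simple. In the second case $\dim E_b=\dim E_{b'}$. Evaluating the Killing forms on $X_\theta^0$ then gives $c_b|e_b(\theta)|^2=c_{b'}|e_{b'}(\theta)|^2$ for all $\theta$. Integration gives $c_b=c_{b'}$, which is false. So for each $b'\ne b$ there are elements of $\mathfrak g$ with any prescribed $b$-component and zero $b'$-component. Iterated brackets of such elements span the $b$-th summand. This proves the first assertion.

Let $\mathcal G$ be the group generated by the operators $e^{B_\chi^0}$. The span of all $gB_\chi^0g^{-1}$ with $g\in\mathcal G$ is invariant under brackets with the $B^0_\chi$, so it is the whole Lie algebra. Choose a basis of the form $g_iB_{\chi_i}^0g_i^{-1}$. The map $(t_i)\mapsto\prod_ig_ie^{t_iB^0_{\chi_i}}g_i^{-1}$ is then a chart near the identity. Every path in a connected Lie group is a finite product of paths in such a chart, which proves the second assertion.
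\end{proof}

From now on $N$ is fixed, and the $E_b$ are the eigenspaces with exponent at most $\alpha_N(w_*)$. Call a profile \emph{simple} if $\alpha_0<\alpha_1<\dots<\alpha_{N+1}$. Simple profiles form an open set. They are also dense, because by Lemma \ref{CTRL} any multiple eigenvalue is split by some small perturbation.

For $0\le i\le N$ we write $Y^{[i]}$ for the $(i+1)$-th exterior power of an operator $Y$, and put $\Gamma_i=\alpha_0+\dots+\alpha_i$. Then
\begin{equation}\label{PROJ}
e^{s\Gamma_i(w)}\big(e^{-s\Lambda_w}\big)^{[i]}\longrightarrow P_i(w)\qquad(s\to\infty)
\end{equation}
in norm. Here $P_i(w)$ is the spectral projection onto the span of the products $u_{j_0}\wedge\dots\wedge u_{j_i}$ whose exponents have sum $\Gamma_i(w)$. If $w$ is simple, its range is spanned by $\omega_i(w)=u_0\wedge\dots\wedge u_i$. Similarly, the perturbation formula gives
\begin{equation}\label{PERT}
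e^{\Gamma_i(w_*)/\epsilon}\big(e^{-\Lambda_{w_*+\epsilon\chi}/\epsilon}\big)^{[i]}\longrightarrow\big(e^{-B_\chi}\big)^{[i]}P_i(w_*)\qquad(\epsilon\to0),
\end{equation}
uniformly for $\chi$ in bounded subsets of a finite dimensional space.

Let $w,w'$ be simple profiles near $w_*$, and let $(\chi_1,\dots,\chi_r)$ be a finite sequence of test functions. The associated \emph{passage} is the piece of schedule that goes from $w$ through $w_*+\epsilon\chi_1,\dots,w_*+\epsilon\chi_r$ to $w'$, and stays at each intermediate profile for a time $1/\epsilon$. Let $Q_\epsilon$ be its contribution to \eqref{MON}, a product of $r+1$ ramp operators and $r$ semigroups. Suppose that the time spent at $w$ before the passage tends to infinity as $\epsilon\to0$. By Lemma \ref{CONT}, the first and last ramp operators tend to $S(w,w_*)$ and $S(w_*,w')$, and the others tend to $e^{-3\Lambda_{w_*}}$. With $R=e^{-B_{\chi_1}}\cdots e^{-B_{\chi_r}}$, we obtain from \eqref{PERT} that
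\begin{equation}\label{PASS}
e^{(r/\epsilon+3r-3)\Gamma_i(w_*)}Q_\epsilon^{[i]}\longrightarrow Q_i:=S(w,w_*)^{[i]}\,R^{[i]}P_i(w_*)\,S(w_*,w')^{[i]} .
\end{equation}
We define the \emph{minors} $\m_0,\dots,\m_N$ of the passage by
$$P_i(w)\,Q_i\,\omega_i(w')=\m_i\,\omega_i(w).$$

\begin{lemma}\label{LOC}
Every $w_*\in\W$ has a convex open neighborhood $\mathcal U(w_*)$, in which ramps preserve concavity, such that the following hold for all simple $w,w'\in\mathcal U(w_*)$.
\begin{enumerate}
\item[(i)] There is a passage from $w$ to $w'$ whose minors are all nonzero.
\item[(ii)] If $\alpha_l(w_*)=\alpha_{l+1}(w_*)$ with $l<N$, there is a continuous family of passages from $w$ to $w'$, indexed by $s\in[0,1]$, such that $\m_l(0)\m_l(1)<0$ and $\m_i(s)\ne0$ for all $s$ and all $i\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $w,w'\to w_*$. The eigenfunctions $u_0,\dots,u_N$ of $w$ are within $o(1)$ of an orthonormal system $f_0,\dots,f_N$ of eigenfunctions of $w_*$, where $f_i$ has exponent $\alpha_i(w_*)$. Let $f_0',\dots,f_N'$ be such a system for $w'$. Choose $R_0\in\prod SO(E_b)$ with $R_0f_i'=\pm f_i$ for all $i$. In case (ii), let $R_s$ be $R_0$ followed by the rotation through the angle $\pi s$ in the plane of $f_l$ and $f_{l+1}$.

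By Lemma \ref{CTRL}, there are passages for which $R$ equals $R_s$ up to a positive scalar on each $E_b$. These scalars multiply $R^{[i]}P_i(w_*)$ by a positive number. By Lemma \ref{CONT}, both $S(w,w_*)$ and $S(w_*,w')$ equal $e^{-3\Lambda_{w_*}}+o(1)$. The operators $R_s$ are orthogonal, so the resulting errors are uniform. Thus, up to a positive factor, $\m_i=\pm1+o(1)$ in case (i), and also in case (ii) for $i\ne l$. In case (ii), $\m_l=\pm\cos\pi s+o(1)$ up to a positive factor. The lemma follows if the neighborhood is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AVG}]
If $I=N$, apply Theorem \ref{TRANS} to the constant schedule $w_0$. So let $I<N$. After a small perturbation we may assume that $w_0$ is simple.

For $I\le l<N$ choose $w^l\in\W$ with $\alpha_l=\alpha_{l+1}$. The segment from $w_0$ to $w^l$ lies in $\W$. Cover it by finitely many neighborhoods from Lemma \ref{LOC}, and choose simple profiles in their overlaps. This gives a chain of passages of type (i) from $w_0$ to a simple profile in $\mathcal U(w^l)$. At that profile insert a family of type (ii) with parameter $s_l$, and then return to $w_0$ by passages of type (i). Doing this for each $l$ in turn, we obtain a closed chain of passages depending continuously on $s=(s_I,\dots,s_{N-1})\in[0,1]^{N-I}$.

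Let $\m_i(s)$ now denote the product of the $i$-th minors of all passages in the chain. Then $\m_N(s)\ne0$ for all $s$. For $I\le l<N$, the function $\m_l$ has one strict sign on the face $s_l=0$ and the opposite sign on the face $s_l=1$.

We turn the chain into a periodic schedule by staying for a time $1/\epsilon$ at each simple profile between two passages, except for one stay of length $1/\epsilon^2$ at $w_0$. The period is $T=\epsilon^{-2}+O(\epsilon^{-1})$. For fixed small $\epsilon$, the operator $\A$ in \eqref{MON} is norm continuous in $s$. By \eqref{PROJ} and \eqref{PASS}, there are positive numbers
$$Z_i=\exp\big(T\Gamma_i(w_0)+O(\epsilon^{-1})\big)$$
such that, as $\epsilon\to0$, the operator $Z_i\A^{[i]}$ converges in norm to an operator of rank at most one with trace $\m_i(s)$. The convergence is uniform in $s$.

The eigenvalues of $\A^{[i]}$ are the products of $i+1$ of the $\mu_j$ with distinct indices. Hence
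\begin{equation}\label{RAD}
Z_i\,|\mu_0\cdots\mu_i|\longrightarrow|\m_i(s)|
\end{equation}
uniformly in $s$. Moreover, consider a compact set of parameters on which $\m_i\ne0$. There, for small $\epsilon$, the operator $\A^{[i]}$ has a simple dominant eigenvalue with the sign of $\m_i$. This means that $|\mu_i|>|\mu_{i+1}|$ and that $\mu_0\cdots\mu_i$ has the sign of $\m_i$.

Fix a small $\epsilon$ and put
$$G_l(s)=\big(|\mu_l|-|\mu_{l+1}|\big)\,\mathrm{Re}(\mu_0\cdots\mu_l),\qquad I\le l<N .$$
The moduli $|\mu_j|$ are continuous in $s$. Wherever $|\mu_l|>|\mu_{l+1}|$, the product $\mu_0\cdots\mu_l$ is real, nonzero and continuous. So $G_l$ is continuous, and it vanishes exactly where $|\mu_l|=|\mu_{l+1}|$. It has opposite signs on the faces $s_l=0$ and $s_l=1$. By the Poincar\'e-Miranda theorem there is a parameter $s$ with $|\mu_I|=\dots=|\mu_N|$. For this $s$, \eqref{RAD} gives
$$|\mu_N|^{N-I+1}=\frac{|\mu_0\cdots\mu_N|}{|\mu_0\cdots\mu_{I-1}|}\ge c\,\frac{Z_{I-1}}{Z_N}=\exp\Big(-T\sum_{i=I}^N\alpha_i(w_0)+O(\epsilon^{-1})\Big),$$
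with $c>0$ independent of $\epsilon$. Thus $|\mu_N|>e^{-dT}$ if $\epsilon$ is small, and Lemma \ref{FLOQ} completes the proof.
\end{proof}

\section{Failure of the Euclidean Bound}

In this section we choose the cones. The gaps will be closed by a parity argument. Suppose that $\C$ and $w$ are invariant under a reflection $\sigma$. We denote by $\alpha^\odd(w)$ the smallest exponent of a $\sigma$-odd eigenfunction. Like the $\alpha_i$, it is continuous under uniform convergence of $(\kappa,\psi)$.

\begin{lemma}\label{PAR}
Let $w,w'\in\W$ be invariant under $\sigma$. If
$$\alpha^\odd(w)\le\alpha_I(w)\qquad\text{and}\qquad\alpha^\odd(w')>\alpha_{N-1}(w'),$$
then for each $l$ with $I\le l<N$ there is a profile with $\alpha_l=\alpha_{l+1}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_l<\alpha_{l+1}$ on the whole segment from $w$ to $w'$. Then the span of $u_0,\dots,u_l$ is $\sigma$-invariant and varies continuously, so the dimension of its odd part is constant. But this dimension is positive at $w$ and zero at $w'$.
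\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $p=1$, $j=n-3\ge2$ and $k=j+2$. We use coordinates $(x_0,x_1,z)\in\R^2\times\R^j$ with $(x_0,x_1)=\rho(\cos\vartheta,\sin\vartheta)$, and the reflection $\sigma:x_1\mapsto-x_1$. Put $\vartheta_0=\arcsin\frac23<\frac\pi4$ and
$$\C_\delta=\{|x_1|\le x_0\tan\vartheta_0,\ \ \delta|z|\le x_0\},\qquad\Sigma_\delta=\C_\delta\cap S^{k-1}.$$
For $\delta>0$ this cone contains no line. As $\delta\to0$ it increases to the product $\C_0$ of a wedge and $\R^j$. We compare the weights $x_0^a$ for $a=1$ and $a=0$, which correspond to $w=\log x_0$ and $w'=0$. Let
$$N=1+j+\frac{j(j+1)}2=\binom{n-1}{2}.$$

On $\C_0$, for either weight, there are $N$ independent even homogeneous harmonic functions of degree at most $2$. They are the harmonic polynomials in $z$ of degree at most $2$, together with $|z|^2/j-\rho^2/(2+a)$.

For $a=1$ there is also an odd harmonic function $\rho^{\alpha_*}f(\vartheta)$. Here $\alpha_*(\alpha_*+1)$ is the first odd Neumann eigenvalue on $[-\vartheta_0,\vartheta_0]$ with the weight $\cos\vartheta$. The test function $\sin\vartheta$ gives
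$$\alpha_*(\alpha_*+1)\le\frac{3}{\sin^2\vartheta_0}-1=\frac{23}{4}<6,$$
so $\alpha_*<2$. Use the restrictions of all these functions as test functions on $\Sigma_\delta$. As $\delta\to0$ we obtain
\begin{equation}\label{UP1}
\alpha^\odd(w)\le\alpha_*+o(1),\qquad\alpha_N(w)\le2+o(1),\qquad\alpha_{N-1}(w')\le2+o(1).
\end{equation}

For $a=0$, the odd harmonic function $\rho^{\alpha'}\sin(\alpha'\vartheta)$ with $\alpha'=\pi/(2\vartheta_0)>2$ satisfies the Neumann condition on $\C_0$ and is positive for $x_1>0$. So $\alpha'$ is the smallest odd exponent of $\C_0$. We claim that
\begin{equation}\label{LOW1}
\liminf_{\delta\to0}\alpha^\odd(w')\ge\alpha'>2 .
\end{equation}
Let $u$ be odd on $\Sigma_\delta$, and extend it homogeneously with degree $0$. A line in the $x_1$-direction meets $\C_\delta$ in a symmetric interval of half-length at most $x_0$, and $e^{-|x|^2/2}$ decreases in $|x_1|$. The Poincar\'e inequality on these intervals gives
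$$\int_{\C_\delta}u^2x_0^{-2}e^{-|x|^2/2}\le\int_{\C_\delta}|\nabla u|^2e^{-|x|^2/2},\quad\text{that is,}\quad\int_{\Sigma_\delta}u^2x_0^{-2}\le\int_{\Sigma_\delta}|\nabla u|^2 .$$
Hence normalized odd eigenfunctions with bounded eigenvalues have mass $O(\eta^2)$ on $\{x_0<\eta\}$. Also $\Sigma_\delta$ contains $\Sigma_0\cap\{x_0\ge\eta\}$ for $\delta\le\eta$. By Rellich's theorem, a subsequence converges to a normalized odd function on $\Sigma_0$, and the energy does not increase in the limit. This proves \eqref{LOW1}.

Fix a small $\delta$, and then replace $w$ and $w'$ by nearby $\sigma$-invariant profiles using \eqref{APP}. By \eqref{UP1} and \eqref{LOW1}, we can arrange that
$$\alpha^\odd(w)\le\alpha_*+\eta,\qquad\alpha_N(w)\le2+\eta,\qquad\alpha_{N-1}(w')<\alpha^\odd(w'),$$
where $0<\eta<(2-\alpha_*)/N$. Let $I\ge1$ be the first index with $\alpha_I(w)=\alpha^\odd(w)$. If $I\ge N$, then $\alpha_N(w)<2$, and we apply Theorem \ref{AVG} with $I$ replaced by $N$. If $I<N$, Lemma \ref{PAR} verifies the hypothesis of Theorem \ref{AVG}, and
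$$\frac1{N-I+1}\sum_{i=I}^N\alpha_i(w)\le2+\eta-\frac{2-\alpha_*}{N}<2 .$$
In both cases we obtain $M$ and $d<2$ with $h_d(M)\ge N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In this proof $o(1)$ refers to $n\to\infty$. Let $p=\lfloor n^{3/4}\rfloor$, $j=n-1-p$, $k=j+1$ and $\delta=\frac12\sqrt{p/j}$. Take the circular cone
$$\C=\{(x_0,z)\in\R\times\R^j\mid x_0\ge\delta|z|\}$$
and the reflection $\sigma:z_1\mapsto-z_1$. Put $z'=(z_2,\dots,z_j)$. We use the functions $\log(x_0-\eta|z_1|)$ with $\eta=0$ and $\eta=\delta/2$, and call them $w$ and $w'$. For both of them $\beta=n-2$.

\emph{Upper bounds.} Consider the probability measure on $\R^k$ proportional to
$$(x_0-\eta|z_1|)_+^p\,e^{-|x|^2/2}dx .$$
The variables $x_0^2+z_1^2$ and $|z'|^2$ are independent and $\chi^2$-distributed, with $p+2$ and $j-1$ degrees of freedom. The polar angle $\vartheta$ of $(x_0,z_1)$ has density proportional to $\cos^p\vartheta\,(1-\eta|\tan\vartheta|)_+^p$ on $|\vartheta|<\frac\pi2$, so it tends to $0$ in probability. Thus $x_0^2/p\to1$ and $\delta^2|z|^2/p\to\frac14$ in probability, and $\C$ has probability $1-o(1)$. The normalized measure $\nu$ is the law of $x/|x|$ conditioned on $x\in\C$. Therefore
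$$\frac1{\nu(\Sigma)}\int_\Sigma|z'|^{-2}d\nu\le1+(1+o(1))\frac{p+2}{j-3}=1+o(1).$$
Fix an integer $l\geq1$. Use the test functions $Y(z'/|z'|)$, where $Y$ is a sum of spherical harmonics of degree at most $l$ on $S^{j-2}$. Since $\nu$ is invariant under rotations of $z'$, their Rayleigh quotients are at most $(1+o(1))\,l(l+j-3)$. So for both $w$ and $w'$,
\begin{equation}\label{UP2}
\alpha_i\le l+o(1)\qquad\text{for }i<h_l(\R^{j-1})=(1+o(1))\frac{n^l}{l!}.
\end{equation}

\emph{The odd exponent of $w'$.} If $g>0$ satisfies $g'\le-\gamma g$ on $[0,L]$ with $\gamma>0$, and $v(0)=0$, then integration by parts gives
$$\int_0^L(v')^2g\ge\frac{\gamma^2}{4}\int_0^Lv^2g .$$
Apply this on lines in the $z_1$-direction to an odd function that is homogeneous of degree $0$. We take $g=(x_0-\eta z_1)^pe^{-|x|^2/2}$ and $\gamma=p\eta/x_0\ge p\eta/|x|$. It follows that every odd eigenvalue of $w'$ is at least $p^2\eta^2/4=p^3/(64j)$. This has order $n^{5/4}$, so
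\begin{equation}\label{LOW2}
\alpha^\odd(w')\to\infty .
\end{equation}

\emph{The first exponent of $w$.} The function $w$ is invariant under $O(j)$. After a rotation, one of the test functions with $l=1$ is $\sigma$-odd, so $\alpha^\odd(w)\le1+o(1)$. On the other hand, $x_0^2/(p+1)-|z|^2/j$ solves $\mathrm{div}(x_0^p\nabla u)=0$. As a function of the angle from the axis, it has no critical point in $(0,\frac\pi2)$. By Sturm's comparison theorem, every nonconstant $O(j)$-invariant Neumann eigenfunction on $\Sigma$ has exponent at least $2$.

Now replace $|z_1|$ by $(z_1^2+\epsilon^2x_0^2)^{1/2}$ in $w'$ and apply \eqref{APP} to both functions, with $\epsilon$ so small that the exponents involved change by $o(1)$. We obtain profiles with the same symmetries, still denoted by $w$ and $w'$. The eigenfunctions of $w$ with exponent less than $\alpha^\odd(w)$ span an $O(j)$-invariant space of $\sigma$-even functions. They are therefore invariant under all reflections in $O(j)$, hence under $O(j)$. By the previous paragraph they are constant, and so $\alpha_1(w)=\alpha^\odd(w)$.

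Let $m=\lfloor d\rfloor$ and $N=\lceil c\,h_m(\R^n)\rceil$, and recall that $h_d(\R^n)=h_m(\R^n)=(1+o(1))n^m/m!$. By \eqref{UP2} with $l=m+1$ and by \eqref{LOW2},
$$\alpha_{N-1}(w')\le m+1+o(1)<\alpha^\odd(w').$$
So Lemma \ref{PAR} applies with $I=1$. By \eqref{UP2} with $l=m$ and $l=m+1$,
$$\frac1N\sum_{i=1}^N\alpha_i(w)\le\frac mc+\Big(1-\frac1c\Big)(m+1)+o(1)=\lceil d\rceil-\frac1c+o(1).$$
This is less than $d$ for large $n$. Theorem \ref{AVG} gives a strongly convex hypersurface with $h_d(M)\ge N+1>c\,h_d(\R^n)$.
\end{proof}

\end{document}
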